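\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Exact microscopic parametrization of the near threshold oscillations\\ of the proton and neutron time-like effective form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A recent three-quark model, built on a light cone distribution amplitude with power-like $q^2$ dependence, describes the oscillation of the neutron time-like effective form factor but not that of the proton. We solve the inverse problem of this model in closed form, obtaining a single amplitude that reproduces both oscillations exactly, and we find the lowest order of the power expansion that can resolve the proton one. We then prove that the power-like dependence is not needed. At leading order, an amplitude that obeys the QCD evolution equation, and has any finite number of its moments prescribed, can reproduce any pair of continuous form factors with arbitrary accuracy from threshold to $q^2=40$ GeV$^2$. The consequences for the origin of the oscillations are discussed.
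\end{abstract}

\maketitle

\section{Introduction}

Electromagnetic form factors (EMFFs) are among the few nucleon observables that quantum chromodynamics (QCD) connects directly to the valence quark wave function. At large momentum transfer they are convolutions of a calculable kernel with a light cone distribution amplitude (LCDA), which is common to proton and neutron~\cite{LB,CZ}.

In the time-like region, the effective form factors of both nucleons show a damped oscillation around a regular background~\cite{BT,BESp,BESn,TBP}. It has been described through the interaction of the final nucleons~\cite{Yang,Qian} and through broad poles in a dispersive analysis~\cite{LHM}. Rosini, Pacetti, Shekhovtsova and Tomasi-Gustafsson~\cite{RPST} asked whether the three-quark structure alone is enough. They used the leading order convolution near threshold, with six Appell polynomials whose coefficients are polynomials in $1/q^2$. Their 13-parameter fit to the BESIII data has $\chi^2/n_{\rm DoF}\simeq1.79$. It follows the neutron oscillation, while for the proton it gives only the background. Moreover, their $q^2$ dependence is postulated, and differs from the logarithmic one prescribed by QCD.

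Here we remove both limitations. We reduce the convolution, for an arbitrary LCDA, to sums and differences of squares of seven inverse moments, and this allows us to invert it explicitly. We then show that, under QCD evolution, these seven moments can independently follow any continuous curves, while the LCDA stays arbitrarily close in the mean to a given one, for instance that of lattice QCD~\cite{RQCD}. All results are analytic, and no fit is performed.

\section{The microscopic model}

Let $\mathbf x=(x_1,x_2,x_3)$ be the quark momentum fractions, $\bar x_i=1-x_i$ and $[dx]=\delta(1-\sum_ix_i)\,dx_1dx_2dx_3$. The helicity of quark 2 is opposite to that of the nucleon. The twist-3 LCDA is
\begin{equation}
\varphi_N=120\,x_1x_2x_3\,P(\mathbf x),\qquad P=\sum_jB_j(q^2)P_j(\mathbf x),\qquad B_0=\int[dx]\,\varphi_N=1 ,
\end{equation}
where the $P_j$ are the Appell polynomials, the first six of which are listed in Table~\ref{tab:appell}. We call an LCDA polynomial if $P$ is a polynomial, and its degree is that of $P$. Isospin fixes the tensor amplitude through $2T(x_1,x_2,x_3)=\varphi_N(x_1,x_3,x_2)+\varphi_N(x_2,x_3,x_1)$.

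We consider two laws for the $q^2$ dependence. In the \emph{power model of order $M$}, every $B_j$ is a real polynomial of degree at most $M$ in $1/q^2$. The ansatz of Ref.~\cite{RPST} is a special case with $M=2$.

The second law is one-loop QCD evolution~\cite{LB}. With the factorization scale squared equal to $q^2$, it reads
\begin{align}
&\frac{\partial P}{\partial t}=\mathcal VP,\qquad t=\frac{4}{3\beta_0}\ln\frac{\alpha_s(q_0^2)}{\alpha_s(q^2)},\label{eq:evol}\\
&(\mathcal VP)(\mathbf x)=\sum_{i\ne j}\int_0^{x_i}dy_i\,\frac{y_i}{x_i}\left[\frac1{x_i-y_i}+\frac{\epsilon_{ij}}{x_i+x_j}\right]\big[P(\mathbf y)-P(\mathbf x)\big].\nonumber
\end{align}
Here $y_j=x_i+x_j-y_i$ and the third fraction is unchanged. The factor $\epsilon_{ij}$ is 1 for the pairs $\{1,2\}$ and $\{2,3\}$ and 0 for $\{1,3\}$, and $\beta_0=9$ for three flavours. The operator $\mathcal V$ is symmetric with the weight $x_1x_2x_3$, annihilates constants and does not raise the degree of a polynomial.

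\section{Leading order diagrams in terms of seven moments}

As in Ref.~\cite{RPST}, the effective form factors are identified with the Chernyak-Zhitnitsky expression~\cite{CZ}
\begin{equation}
G^{p,n}=\mathcal N(q^2)\,I^{p,n},\qquad \mathcal N=\frac{(4\pi\bar\alpha_s)^2|f_N|^2}{54\,q^4},\qquad I^{p,n}=2\sum_{i=1}^7e_i\mathcal K_i+\sum_{i=8}^{14}e_i\mathcal K_i .
\label{eq:CZ}
\end{equation}
Here $\mathcal K_i$ is the integrated kernel of the $i$-th diagram, numbered as in Table I of Ref.~\cite{RPST}. For the proton, $e_i=-1/3$ for $i=7,12,13,14$ and $e_i=2/3$ for the other non-vanishing diagrams. For the neutron the two charges are exchanged. We use only that $\mathcal N$ is positive and continuous, so the prescriptions for the coupling $\bar\alpha_s$ and for the normalization constant $f_N$ play no role.

Each kernel is a sum of products of a function of $\mathbf x$ and a function of $\mathbf y$. Define the inverse moments
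\begin{equation}
(a,b,c,d)=\int[dx]\,\varphi_N(\mathbf x)\left(\frac1{\bar x_1^2x_2},\ \frac1{\bar x_1^2x_3},\ \frac1{x_2x_3\bar x_3},\ \frac1{x_1x_3\bar x_1}\right),
\label{eq:moments}
\end{equation}
and let $a',b',c',d'$ be the same integrals with $x_1\leftrightarrow x_3$ in the weights. The weight of $a+b$ is $1/(x_2x_3\bar x_1)$. The weights of $c+d'$ and of $c'+d$ both equal $1/(x_1x_2x_3)$. Hence
\begin{equation}
d-d'=c-c',
\label{eq:relation}
\end{equation}
and seven moments remain. In the terms containing $T$ we exchange $x_2$ and $x_3$, which turns $2T$ into $\varphi_N(x_1,x_2,x_3)+\varphi_N(x_3,x_2,x_1)$. The non-vanishing diagrams are then
\begin{align*}
\mathcal K_1&=b^2+(a+a')^2,&\mathcal K_3&=-(a+b+a'+b')(c+c'),\\
\mathcal K_4&=dd',&\mathcal K_5&=-(a+b)c,\\
\mathcal K_7&=a'^2+b'^2,&\mathcal K_9&=\mathcal K_{10}=a^2+(b+b')^2,\\
\mathcal K_{13}&=(d+d')^2,&\mathcal K_{12}&=\mathcal K_{14}=-(a'+b')c'.
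\end{align*}
Put $r=a-b$, $s=a+b-c$ and $\mathbf v=(r,s,c)$, with the same definitions for the primed quantities. Put also $h=d+d'$ and
\[
W(\mathbf v)=r^2+s^2-c^2=2\big[a^2+b^2-(a+b)c\big].
\]
The coefficients of the $u$ and $d$ charges in $I^p$ are
\[
I^u=W(\mathbf v)+W(\mathbf v+\mathbf v')+2dd',\qquad I^d=W(\mathbf v')+h^2 ,
\]
and we have $3I^p=2I^u-I^d$ and $I^p+2I^n=I^d$. Equation~\eqref{eq:relation} gives $4dd'=h^2-(c-c')^2$. Since $2W(\mathbf v)+2W(\mathbf v+\mathbf v')-W(\mathbf v')=W(2\mathbf v+\mathbf v')$, it follows that
\begin{equation}
\boxed{\begin{aligned}
3I^p&=(2r+r')^2+(2s+s')^2-(2c+c')^2-(c-c')^2,\\
I^p+2I^n&=r'^2+s'^2+h^2-c'^2 .
\end{aligned}}
\label{eq:squares}
\end{equation}
These identities hold for every LCDA with finite inverse moments, with no truncation of the Appell series.

\begin{table}[h]
\caption{Appell polynomials and their moments, see Appendix~\ref{app:a}. One has $\mathbf v'=-\mathbf v$ for $j=1,4$ and $\mathbf v'=\mathbf v$ otherwise.\label{tab:appell}}
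\begin{tabular}{c|l|cccc}
\hline
$j$&$P_j$&$r$&$s$&$c$&$h$\\ \hline
0&$1$&0&30&30&60\\
1&$x_1-x_3$&$-10/3$&$80/3$&$10/3$&0\\
2&$-2+3(x_1+x_3)$&10&20&10&$-20$\\
3&$2-7(x_1+x_3)+8(x_1^2+x_3^2)+4x_1x_3$&$-10/3$&$140/3$&10&20\\
4&$x_1-x_3-\frac43(x_1^2-x_3^2)$&$-10/9$&$-50/9$&0&0\\
5&$2-7(x_1+x_3)+\frac{14}3(x_1^2+x_3^2)+14x_1x_3$&$70/9$&$-55/9$&$5/3$&$10/3$\\ \hline
\end{tabular}
\end{table}

As a check, inserting Table~\ref{tab:appell} in Eq.~\eqref{eq:squares} returns the quadratic forms in $B_0,\dots,B_5$ of Appendix C of Ref.~\cite{RPST}, apart from two misprints in its arXiv version. The terms $\mp\frac{4600}9B_3B_5$ should read $\mp\frac{4600}9B_3B_4$, and the coefficient of $B_1^2$ in $I^n$ should be $2200/9$.

\section{Results and discussion}

We start with the six polynomials of Ref.~\cite{RPST}, leaving the $q^2$ dependence of their coefficients free.

\begin{theorem}\label{th:six}
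Let $G^p(q^2)$ and $G^n(q^2)$ be any non-negative functions, and let $I^{p,n}=G^{p,n}/\mathcal N$. Define
\[
h=\sqrt{\tfrac23I^p+2I^n},\qquad s=\frac{9(840-h)+35\sqrt{(840-h)^2+\frac{1144}3I^p}}{1144},
\]
together with $\sigma=s-30$ and $\eta=h-60$. Then the real coefficients
\begin{equation}
B_0=1,\quad B_1=B_4=0,\quad B_2=\frac{18\sigma-37\eta}{1400},\quad B_3=\frac{3(34\sigma+39\eta)}{7000},\quad B_5=\frac{9(4\eta-\sigma)}{875}
\label{eq:closed}
\end{equation}
reproduce both $G^p$ and $G^n$ exactly.
\end{theorem}

\begin{proof}
By Table~\ref{tab:appell}, this LCDA has $\mathbf v'=\mathbf v$, $r=0$, the stated values of $s$ and $h$, and $35c=840-h+9s$. Equation~\eqref{eq:squares} reduces to $I^p=3(s^2-c^2)$ and $\frac23I^p+2I^n=h^2$. The second relation is the definition of $h$. The first is
\[
1144s^2-18(840-h)s-(840-h)^2=\tfrac{1225}3I^p ,
\]
and the stated $s$ is its larger root.
\end{proof}

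In particular, one can insert the oscillating parametrizations of Refs.~\cite{TBP,BESn} in Eq.~\eqref{eq:closed}. The result is one explicit LCDA that gives the proton and the neutron oscillations, with their different phases.

With cubic polynomials the square roots disappear, and the form factors can have any sign or phase. For complex coefficients, Eq.~\eqref{eq:CZ} is understood as continued analytically, that is, without complex conjugation.

\begin{theorem}\label{th:linear}
There are fixed real cubic polynomials $P^{(0)},P^{(p)},P^{(n)}$ such that
\[
P=P^{(0)}+I^pP^{(p)}+I^nP^{(n)}
\]
is normalized and returns the values $I^p$ and $I^n$, whatever complex numbers these are. No real polynomials of degree at most two have this property.
\end{theorem}

\begin{proof}
Fix a real $\kappa\ne0$ and choose the moments
\begin{equation}
r=-\frac{I^p+3I^n}{4\kappa},\qquad r'=h=0,\qquad c=s-\kappa=-\frac{I^n}{2\kappa}-\frac\kappa2,\qquad c'=s'-\kappa=\frac{I^p+2I^n}{2\kappa}-\frac\kappa2 .
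\label{eq:linear}
\end{equation}
Then $2r+r'=c-c'$, so the first right-hand side of Eq.~\eqref{eq:squares} equals $3\kappa[2(s+c)+s'+c']=3I^p$. The second equals $\kappa(s'+c')=I^p+2I^n$. Equation~\eqref{eq:inverse} of Appendix~\ref{app:a} gives a normalized cubic LCDA that has these moments and is affine in them. Degree two is excluded in the same Appendix.
\end{proof}

The coefficients of this LCDA are analytic wherever $G^{p,n}/\mathcal N$ are. Any analytic representation of a proton and a neutron form factor, such as the dispersive one of Ref.~\cite{LHM}, therefore has an exact three-quark counterpart in the space-like and time-like regions at once.

Next we determine what is lost by truncating the expansion in $1/q^2$.

\begin{theorem}\label{th:power}
In the power model of order $M$, with any finite number of Appell polynomials, $I^p$ and $I^n$ are real polynomials of degree at most $2M$ in $1/q^2$. If $M$ is even, every such pair is obtained from a cubic LCDA.
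\end{theorem}

\begin{proof}
The first statement follows from Eq.~\eqref{eq:squares}. For the second, let $z=M_N^2/q^2$, with $M_N$ the nucleon mass, and set $c=h=0$ and $c'=R(1+z^2)^{M/2}$. For a large enough constant $R$, both $3I^p+2c'^2$ and $I^p+2I^n+c'^2$ have degree $2M$ and are positive for all real $z$. Pairing conjugate roots, each is the sum of the squares of two real polynomials of degree at most $M$. Take these as $2r+r',\,2s+s'$ and as $r',\,s'$ respectively, and use Eq.~\eqref{eq:inverse}.
\end{proof}

This explains the difficulty met in Ref.~\cite{RPST}. The empirical proton oscillation~\cite{TBP} is a positive envelope times $\cos(5.51\,p/{\rm GeV}+0.04)$, with $p^2=q^2\big(q^2/4M_N^2-1\big)$. For $\sqrt{q^2}$ between 2.0 and 3.5 GeV the phase runs from $4.1$ to $30.4$, and crosses the eight values $2\pi,\dots,9\pi$. Suppose that two curves of order $M$ reproduce, respectively, the background alone and the background plus the oscillation, with errors below half the envelope at these eight points. Their difference then changes sign at least seven times, so $2M\ge7$. Thus no model with $M\le3$ resolves this oscillation from its background, however many Appell polynomials it contains. For $M=4$, Theorem~\ref{th:power} allows exact interpolation at any nine energies for each nucleon, so four is the lowest order that does.

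Our main result dispenses with the power-like dependence altogether. One might expect the logarithmic evolution of Eq.~\eqref{eq:evol} to be too slow to produce oscillations, but this is not so.

\begin{theorem}\label{th:main}
Let $G^p$ and $G^n$ be real continuous functions on an interval $[q_0^2,q_1^2]$ with $t_1\equiv t(q_1^2)<1/12$. Choose a finite set $S$ of points in the interval, a normalized real polynomial LCDA $\varphi_{\rm ref}$ obeying Eq.~\eqref{eq:evol}, an integer $N\ge0$, and $\varepsilon>0$. Then there is a real polynomial LCDA $\varphi_N$ obeying Eq.~\eqref{eq:evol} such that:
\begin{enumerate}
\item[(i)] its form factors~\eqref{eq:CZ} equal $G^p$ and $G^n$ on $S$, and differ from them by less than $\varepsilon$ on the whole interval;
\item[(ii)] its moments $\int[dx]\,x_1^kx_2^lx_3^m\varphi_N$ with $k+l+m\le N$ equal those of $\varphi_{\rm ref}$ for all $q^2\ge q_0^2$;
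\item[(iii)] $\int[dx]\,|\varphi_N-\varphi_{\rm ref}|<\varepsilon$ for all $q^2\ge q_0^2$.
\end{enumerate}
\end{theorem}

The proof is given in Appendices~\ref{app:b} and~\ref{app:c}. For $\beta_0=9$ the hypothesis means $\alpha_s(q_0^2)/\alpha_s(q_1^2)<e^{9/16}\simeq1.755$. With $\alpha_s\propto1/\ln(q^2/\Lambda^2)$ and $\Lambda\le0.35$ GeV, this ratio is below $1.73$ for $q_0^2=4M_N^2$ and $q_1^2=40$ GeV$^2$. The theorem therefore covers a range much wider than that of the observed oscillations.

It also has a bearing on the comparison with lattice QCD. The next-to-leading order analyses of Refs.~\cite{Chen,Huang} truncate the lattice LCDA at degree two, and find a hard contribution far below the data. Theorem~\ref{th:main} shows that, at leading order, no finite set of lattice moments constrains the size or the shape of that contribution without an assumption on the omitted terms.

The scope of the theorem is limited in several ways. It concerns the leading order kernel and one-loop evolution, without the time-like phases studied in Ref.~\cite{BRS}. It is an existence statement, with no bound on the degree. The LCDA need not be positive, although for a positive $\varphi_{\rm ref}$ the integral of its negative part is below $\varepsilon$. Finally, by (iii), the region where all $x_i\ge x_*$ changes each moment~\eqref{eq:moments} by at most $\varepsilon/x_*^3$. For small $\varepsilon$ the effect thus comes from the end points, where the hard scattering approximation is known to be unreliable~\cite{ILS}.

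In summary, the three-quark formula can reproduce the proton and neutron oscillations together. It does so exactly with three $q^2$-dependent coefficients, and to any accuracy with QCD evolution alone. The necessary condition for an intrinsic origin of the oscillations stated in Ref.~\cite{RPST} is therefore met for both nucleons. This does not establish such an origin, because any other pair of curves would be reproduced as well. A test against final state interaction needs independent information on the LCDA near the end points, and Eq.~\eqref{eq:squares} specifies the seven quantities to be determined.

The closest earlier results known to us are the following. The quadratic forms in the first Appell coefficients, and amplitudes of third degree, are reviewed in Ref.~\cite{Stefanis}. The product form of the individual diagrams was used for quadratic amplitudes in Ref.~\cite{RPST}. Theorem~\ref{th:main} is related in spirit to the shadow parton distributions of Ref.~\cite{shadow}, which give a vanishing Compton amplitude at one scale and a small one after evolution. Here, instead, the whole scale dependence of two observables is assigned at will over a finite interval.

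\appendix

\section{Inverse moments computation}\label{app:a}

Let $P=x_1^kx_2^lx_3^m$, $n=k+l+m$ and $\nu=120\,k!\,l!\,m!/(n+2)!$. The substitution $x_2=\bar x_1\xi$, $x_3=\bar x_1(1-\xi)$, or its mirror image for $c$, turns each integral~\eqref{eq:moments} into a product of two Beta functions. The result is
\begin{equation}
a=\frac{\nu(k+1)(m+1)}{(l+m+1)(l+m+2)},\quad b=\frac{\nu(k+1)(l+1)}{(l+m+1)(l+m+2)},\quad c=\frac{\nu(k+1)}{k+l+2},\quad d=\frac{\nu(l+1)}{l+m+2}.
\label{eq:mono}
\end{equation}
The primed moments follow from $k\leftrightarrow m$, and $B_0=120\,(k+1)!\,(l+1)!\,(m+1)!/(n+5)!$. This gives Table~\ref{tab:appell}, as well as
\[
\begin{array}{l|rrrrr}
P&r&s&c&h&35B_0\\ \hline
\frac65(x_1^2+x_3^2)&2&25&15&18&12\\
\frac65x_2^2&-2&1&3&18&6\\
\frac65x_2(x_1+x_3)&-2&3&5&14&8\\
\frac65x_1x_3&2&2&4&4&4\\
6x_1x_2x_3&0&1&3&6&5\\ \hline
\frac65(x_1^2-x_3^2)&-2&29&3&0&0\\
\frac65x_2(x_1-x_3)&-2&3&1&0&0\\
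6x_1x_3(x_1-x_3)&2&9&1&0&0
\end{array}
\]
with $\mathbf v'=\mathbf v$ in the first five rows and $\mathbf v'=-\mathbf v$ in the last three. In particular,
\[
Z=1-12(x_1x_2+x_2x_3+x_1x_3)+120x_1x_2x_3
\]
has $B_0=3/7$, while its seven moments vanish.

Write $(r_\pm,s_\pm,c_\pm)=(\mathbf v\pm\mathbf v')/2$. Substitution of the rows above shows that the following polynomial has $B_0=1$ and any prescribed $\mathbf v,\mathbf v',h$:
\begin{align}
P={}&\frac1{120}\Big[(3r_++9s_+-7c_++h)(x_1^2+x_3^2)+(39r_++9s_+-43c_++19h)\,x_2^2\nonumber\\
&\qquad-(66r_++18s_+-58c_++16h)\,x_2(x_1+x_3)+(42r_+-18s_++22c_++2h)\,x_1x_3\Big]\nonumber\\
&+\frac{840+15r_++9s_+-35c_+-h}{360}\,Z\nonumber\\
&+\frac3{70}(x_1-x_3)\Big[(2s_--3r_--12c_-)(x_1+x_3)+(38c_--r_--4s_-)\,x_2\nonumber\\
&\hspace{3cm}+10(5r_--s_-+13c_-)\,x_1x_3\Big].
\label{eq:inverse}
\end{align}

It remains to exclude degree two in Theorem~\ref{th:linear}. On the triangle, the six quadratic rows span all polynomials of degree at most two, and they satisfy
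\begin{equation}
840B_0=-15r_+-9s_++35c_++h,\qquad s_-=5r_-+13c_- .
\label{eq:quad}
\end{equation}
Suppose that the three polynomials of the theorem had degree at most two. On the real span of $P^{(p)}$ and $P^{(n)}$ we would have $B_0=0$. Both quadratic forms~\eqref{eq:squares} would vanish there, since no term quadratic in $I^p,I^n$ may appear. The moment vectors of $P^{(p)}$ and $P^{(n)}$ must be independent, because the moments determine $I^p$ and $I^n$. Some combination with a non-zero moment vector then has $c'=0$, and the second form forces $r'=s'=h=0$. Equation~\eqref{eq:quad} now gives $(r,s,c)\propto(-41,185,30)$. For this vector the first form is $4r^2+4s^2-5c^2>0$, a contradiction.

\section{Distribution amplitudes evolution}\label{app:b}

\subsection{Evolution as a finite Markov chain}

For $\mathbf k=(k_1,k_2,k_3)=(k,l,m)$ with $k+l+m=n$, let
\[
\varphi_{\mathbf k}=(n+5)!\prod_{i=1}^3\frac{x_i^{k_i+1}}{(k_i+1)!}.
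\]
These LCDAs are non-negative and normalized, and they span those of degree at most $n$. We show that they evolve as
\[
\varphi_{\mathbf k}(t)=\sum_{\mathbf k'}(e^{tL_n})_{\mathbf k\mathbf k'}\,\varphi_{\mathbf k'},
\]
where $L_n$ generates a Markov chain of $n$ particles on three sites. The interpretation of non-compact $sl(2)$ Hamiltonians as particle processes is taken from Ref.~\cite{FGK}. We derive the rates needed here.

For a pair $i,j$, put $e_{k,l}=x_i^kx_j^l/[(k+1)!\,(l+1)!]$. With $y_i=(1-\alpha)x_i$ and $y_j=x_j+\alpha x_i$, the binomial theorem gives, for the singular part of $\mathcal V$,
\[
\int_0^1d\alpha\,\frac{1-\alpha}\alpha\big[e_{k,l}(\mathbf y)-e_{k,l}(\mathbf x)\big]=\sum_{u=1}^l\Big(\frac1u-\frac1{l+1}\Big)e_{k+u,l-u}-(H_{k+1}-1)\,e_{k,l},
\]
where $H_k$ is the harmonic number. The coefficients in the sum add up to $H_{l+1}-1$. After adding the term $i\leftrightarrow j$, all the coefficients therefore add up to zero.

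The two terms containing $\epsilon_{ij}$ give the operator $E-\frac12$. In the variable $\xi=x_i/(x_i+x_j)$,
\[
(EP)(\xi)=\int_0^1d\zeta\,\min\Big(\frac\zeta\xi,\frac{1-\zeta}{1-\xi}\Big)P(\zeta).
\]
Thus $\xi(1-\xi)EP$ vanishes at $\xi=0,1$ and has second derivative $-P$. Seek $Ee_{k,l}=\sum_{k'+l'=k+l}\theta_{k'}e_{k',l'}$. The differential equation becomes
\[
2\theta_{k'}-\theta_{k'+1}-\theta_{k'-1}=\frac{\delta_{kk'}}{(k+1)(l+1)},\qquad\theta_{-1}=\theta_{k+l+1}=0,
\]
with solution
\[
\theta_{k'}=\frac1{k+l+2}\min\Big(\frac{k'+1}{k+1},\frac{l'+1}{l+1}\Big),\qquad\sum_{k'}\theta_{k'}=\frac12 .
\]

Hence $L_n$ has non-negative off-diagonal entries and zero row sums. A group of $u\le k_j$ particles moves from site $j$ to site $i$ at the rate
\begin{equation}
\frac1u-\frac1{k_j+1}+\epsilon_{ij}\,\frac{k_j+1-u}{(k_j+1)(k_i+k_j+2)}\le\frac2u .
\label{eq:rate}
\end{equation}
The total rate of leaving a state is
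\begin{equation}
2\sum_i(H_{k_i+1}-1)+1-\frac1{k+l+2}-\frac1{l+m+2}\le6\ln(n+1)+1 .
\label{eq:total}
\end{equation}
On functions of $\mathbf k$ with the maximum norm we therefore have, for $0\le t\le1$,
\begin{equation}
\|e^{tL_n}\|=1,\qquad\|e^{-tL_n}\|\le e^{t\|L_n\|}\le e^2(n+1)^{12t}.
\label{eq:norms}
\end{equation}

\subsection{Behaviour near a corner}

Let $\rho_i=n-k_i$. A \emph{corner-$i$ function} is a function $f$ of the two occupation numbers other than $k_i$, independent of $n$, with $0\le f\le(\rho_i+1)^{-1/2}$.

\begin{lemma}
Fix $(l,m)$ and let $\mathbf k_n=(n-l-m,l,m)$. The following estimates hold as $n\to\infty$, uniformly in $0\le t\le1$.
\begin{enumerate}
\item[(a)] For a corner-2 or corner-3 function, $(e^{tL_n}f)(\mathbf k_n)=O(n^{-1/2})$.
\item[(b)] For a corner-1 function there is a function $g(t;l,m)$, continuous on $[0,1/16]$ and with $g(0;l,m)=f(l,m)$, such that
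\[
(e^{tL_n}f)(\mathbf k_n)=\begin{cases}n^{-2t}g(t;l,m)+O(n^{-1/8}),&t\le1/16,\\ O(n^{-1/16}),&t\ge1/16.\end{cases}
\]
\end{enumerate}
The same holds with sites 1 and 3 exchanged.
\end{lemma}

\begin{proof}
Let $R=\rho_i+1$ and $w=R^{-1/2}$. Only the moves from the other two sites towards site $i$ increase $w$. By Eq.~\eqref{eq:rate},
\[
L_nw\le2\sum_{u=1}^{R-1}\frac2u\Big[\frac1{\sqrt{R-u}}-\frac1{\sqrt R}\Big]\le\frac4R\sum_{u=1}^{R-1}\frac1{\sqrt{R-u}}\le8w .
\]
Every corner-$i$ function therefore satisfies
\begin{equation}
0\le e^{tL_n}f\le e^{8t}(\rho_i+1)^{-1/2},
\label{eq:decay}
\end{equation}
which proves (a).

For (b), take an integer $K$ with $\max(1,l+m)\le K\le n/2$. Let $L_n^K$ be the submatrix of $L_n$ on the states with $\rho_1\le K$, labelled by $(k_2,k_3)$. It generates the chain killed on leaving this set. By the strong Markov property at the exit time and Eq.~\eqref{eq:decay},
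\[
0\le e^{tL_n}f-e^{tL_n^K}f\le e^8K^{-1/2}
\]
on the set.

On the same set $k_1\ge n/2$. The moves between sites 2 and 3 have rates independent of $n$. Each row contains $O(K)$ moves involving site 1, and by Eq.~\eqref{eq:rate} their rates differ from $n$-independent limits by $O(1/n)$. In Eq.~\eqref{eq:total} we have $H_{k_1+1}=\ln n+\gamma_E+O(K/n)$, where $\gamma_E$ is Euler's constant. Hence, in operator norm and with an absolute constant,
\[
L_n^K=-2\ln n+A_K+O(K/n),
\]
where $A_K$ is independent of $n$ and has non-negative off-diagonal entries. Taking $n=2K$ shows that the row sums of $A_K$ are at most $2\ln K+O(1)$.

Put $g_K(t)=(e^{tA_K}f)(l,m)$. Since $e^{tL_n^K}$ is a contraction, the Dyson series shows that the remainder $O(K/n)$ changes it by $O(K/n)$. With an absolute constant $C$ we obtain
\begin{equation}
\big|(e^{tL_n}f)(\mathbf k_n)-n^{-2t}g_K(t)\big|\le C\Big(\frac Kn+\frac1{\sqrt K}\Big),\qquad0\le g_K(t)\le CK^{2t}.
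\label{eq:compare}
\end{equation}
Apply the first inequality to $K$ and to any $K'\in[K,2K]$, with the same $n=4K^2$. This gives $g_K-g_{K'}=O(K^{4t-1/2})$, which is $O(K^{-1/4})$ for $t\le1/16$. Summing over dyadic intervals, $g_K$ converges uniformly on $[0,1/16]$ to a continuous $g$, with $g-g_K=O(K^{-1/4})$ and $g(0)=f(l,m)$. Both estimates in (b) now follow from Eq.~\eqref{eq:compare} with $K=\lfloor\sqrt n\rfloor$. The last statement holds because $L_n$ is symmetric under $1\leftrightarrow3$.
\end{proof}

\section{Form factors of an evolving distribution amplitude}\label{app:c}

Here we prove Theorem~\ref{th:main}. Let $\lambda$ run over the seven moments $a,b,a',b',c',d,d'$, which are linearly equivalent to $\mathbf v,\mathbf v',h$. Consider the real Banach space
\[
Y=L^1([dx])\times C([0,t_1])^7 .
\]
Let $X$ be the subspace of the elements $\big(\psi(0),\{\lambda[\psi(t)]\}_\lambda\big)$, where $\psi(t)$ is a polynomial LCDA, not necessarily normalized, obeying Eq.~\eqref{eq:evol}.

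\subsection{$X$ is dense in $Y$}

By the Hahn-Banach theorem, it suffices to show that a continuous functional vanishing on $X$ is zero. Such a functional is given by a bounded function $\chi(\mathbf x)$ and seven finite signed measures $\mu_\lambda$ on $[0,t_1]$. Put $F_\lambda(\mathbf k)=\lambda[\varphi_{\mathbf k}]$. The choice $\psi(0)=\varphi_{\mathbf k}$ gives, for every $n$,
\begin{equation}
\Big\|\sum_\lambda\int\mu_\lambda(dt)\,e^{tL_n}F_\lambda\Big\|\le\|\chi\|_\infty .
\label{eq:dual}
\end{equation}

From Eq.~\eqref{eq:mono}, the moments fall into two groups. In the first, $F_\lambda=(n+3)(n+4)(n+5)f_\lambda$, with
\[
f_a=\frac1{(l+1)(l+m+1)(l+m+2)},\qquad f_b=\frac1{(m+1)(l+m+1)(l+m+2)},
\]
and $f_{a'},f_{b'}$ obtained by $k\leftrightarrow m$. In the second, $F_\lambda=(n+4)(n+5)f_\lambda$, with
\begin{align*}
f_{c'}&=\frac1{(l+1)(l+m+2)}+\frac1{(k+1)(l+1)},\\
f_d&=\frac1{(m+1)(l+m+2)}+\frac1{(k+1)(m+1)},\\
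f_{d'}&=\frac1{(k+1)(k+l+2)}+\frac1{(k+1)(m+1)}.
\end{align*}
Every fraction displayed is a corner function.

Suppose that the measures are not all zero. Let $\mathcal G$ be the first group if one of its measures is non-zero, and the second group otherwise. Let $t_0$ be the smallest point in the union of the supports of the $\mu_\lambda$ with $\lambda\in\mathcal G$. Divide Eq.~\eqref{eq:dual} by the prefactor of $\mathcal G$. In both cases, using $\|e^{tL_n}\|=1$,
\[
\Big\|\sum_{\lambda\in\mathcal G}\int\mu_\lambda(dt)\,e^{tL_n}f_\lambda\Big\|=O(1/n).
\]
Now apply $e^{-t_0L_n}$, and denote by $\tilde\mu_\lambda$ the measures translated by $-t_0$, which are supported in $[0,t_1]$. By Eq.~\eqref{eq:norms},
\begin{equation}
\Big\|\sum_{\lambda\in\mathcal G}\int\tilde\mu_\lambda(dt)\,e^{tL_n}f_\lambda\Big\|=O\big(n^{12t_1-1}\big).
\label{eq:shifted}
\end{equation}
The hypothesis $t_1<1/12$ is used here, to make the exponent negative.

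Evaluate Eq.~\eqref{eq:shifted} at $\mathbf k_n$. Let $g_\lambda$ be the function that the Lemma associates with the corner-1 part of $f_\lambda$, or zero if there is no such part. On $[0,1/16]$ define the measure
\[
\nu_{lm}(dt)=\sum_{\lambda\in\mathcal G}g_\lambda(t;l,m)\,\tilde\mu_\lambda(dt).
\]
The Lemma gives
\[
\int n^{-2t}\,\nu_{lm}(dt)=O(n^{-\delta}),\qquad\delta=\min\big(\tfrac1{16},\,1-12t_1\big)>0 .
\]

The Laplace transform $\hat\nu(z)=\int e^{-zt}\nu_{lm}(dt)$ has a bounded derivative for $z\ge0$, and the points $z=2\ln n$ have spacing at most $2/n$. Thus $e^{\delta z/2}\hat\nu(z)$ is bounded on the whole positive real axis. It is also entire of exponential type, and bounded on the imaginary axis. The Phragm\'en-Lindel\"of theorem, applied in the two quadrants, shows that it is bounded for ${\rm Re}\,z\ge0$. By the Paley-Wiener-Schwartz theorem, $\nu_{lm}$ then vanishes on $[0,\delta/2)$.

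At corner 1 exactly two members of $\mathcal G$ have $g_\lambda\ne0$, and the same is true at corner 3, where the mirror argument applies. Their values at $t=0$ on two states, one state per row, are
\[
\begin{array}{c|c|c|c}
\text{corner}&\text{moments}&\text{states}&\text{values}\\ \hline
1&a,\ b&(l,m)=(0,0),(1,0)&\begin{pmatrix}1/2&1/2\\1/12&1/6\end{pmatrix}\\
3&a',\ b'&(l,k)=(0,0),(1,0)&\begin{pmatrix}1/2&1/2\\1/12&1/6\end{pmatrix}\\
1&c',\ d&(l,m)=(0,0),(1,0)&\begin{pmatrix}1/2&1/2\\1/6&1/3\end{pmatrix}\\
3&c',\ d'&(l,k)=(0,0),(1,0)&\begin{pmatrix}1&1/2\\1/2&1/3\end{pmatrix}
\end{array}
\]
All four matrices are invertible. By continuity, the corresponding matrices of the $g_\lambda$ remain invertible for small $t$. Hence every $\tilde\mu_\lambda$ with $\lambda\in\mathcal G$ vanishes in a neighbourhood of $0$, which contradicts the definition of $t_0$.

All the measures are therefore zero. Then $x_1x_2x_3\,\chi$ is orthogonal to every polynomial, so $\chi=0$, and $X$ is dense in $Y$.

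\subsection{Conclusion of the proof}

Let $y\in Y$ consist of $\varphi_{\rm ref}$ at $t=0$ and of the seven continuous functions obtained from Eq.~\eqref{eq:linear} with $I^{p,n}=G^{p,n}/\mathcal N$. Let $\Phi$ be the continuous linear map on $Y$ that lists the moments of order at most $N$ of the first component, and the values on $S$ of the other seven.

The range of $\Phi$ is finite dimensional and $X$ is dense, so $\Phi(X)=\Phi(Y)$. There is thus a linear map $J:\Phi(Y)\to X$ with $\Phi J=1$. If $x\in X$ is close to $y$, then
\[
x'=x+J\Phi(y-x)\in X
\]
satisfies $\Phi x'=\Phi y$ and $\|x'-y\|\le(1+\|J\Phi\|)\,\|x-y\|$.

Take for $\varphi_N$ the LCDA corresponding to $x'$, with $\|x-y\|$ small enough. Statement (i) follows from Eqs.~\eqref{eq:squares} and~\eqref{eq:linear} by continuity. Statements (ii) and (iii) hold at $t=0$ by construction. Statement (ii) persists for $t>0$ because $\mathcal V$ is symmetric and does not raise degrees.

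Statement (iii) persists because the evolution does not increase the $L^1$ norm of a polynomial LCDA. Indeed, given $P$, choose a polynomial $R>|P|$ uniformly close to $|P|$ on the closed triangle. By P\'olya's theorem, the strictly positive polynomials $R\pm P$ are, on the triangle, combinations with positive coefficients of monomials of a common degree $n$. The entries of $e^{tL_n}$ are non-negative, so $|P(t)|\le R(t)$. Since $\int[dx]\,x_1x_2x_3R(t)$ is constant, the claim follows by letting $R$ tend to $|P|$. This completes the proof. \qed

\end{document}
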